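\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage[a4paper, total={6.5in, 8.5in}]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conjecture}[thm]{Conjecture}

\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\Id}{id}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\scal}{scal}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\cR}{\mathcal{R}}

\title{Higher rank rigidity for manifolds with invariant\\ horospherical mean curvature functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a simply connected manifold without focal points in which the mean curvature of horospheres is invariant under the geodesic flow. We prove that $X$ is a product of a Euclidean space, a symmetric space of non-compact type and rank one asymptotically harmonic manifolds. In particular, if $X$ is irreducible and of higher rank, it is symmetric. No isometries, recurrence or curvature bounds are assumed. It follows that simply connected D'Atri spaces without focal points are products of symmetric spaces and harmonic manifolds, which Heber proved for homogeneous spaces of non-positive curvature. In dimension three we need only the absence of conjugate points, and we prove the classification conjectured by Knieper, Park and Peyerimhoff.
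\end{abstract}

\tableofcontents

\section{Introduction and main results}

Knieper, Park and Peyerimhoff \cite{KPP} introduced manifolds with invariant horospherical mean curvature functions as a common generalization of asymptotically harmonic manifolds and symmetric spaces of non-compact type. Their rigidity theorems concern rank one. This paper treats arbitrary rank. The results are stated in Subsection \ref{sub:results} and compared with earlier work in Subsection \ref{sub:history}.

\subsection{Results}\label{sub:results}

Throughout, $(X,g)$ is a smooth, complete, simply connected Riemannian manifold of dimension $n\ge2$ without conjugate points. We write $\pi:SX\to X$ for its unit tangent bundle, $\phi^t$ for the geodesic flow and $c_v$ for the geodesic with initial vector $v$. Let $U(v)$ be the unstable solution of the Riccati equation, that is, the second fundamental form of the horosphere with outer normal $v$. The \emph{horospherical mean curvature function} is
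$$h:SX\to\R,\qquad h(v)=\tr U(v).$$
Following \cite{KPP}, we say that $X$ has \emph{invariant horospherical mean curvature function} if $h$ is continuous, reversible ($h(-v)=h(v)$) and invariant under the geodesic flow. If $h$ is constant, $X$ is \emph{asymptotically harmonic}. The definition of the rank is recalled in Section \ref{sec:background}.

Our first result describes all such manifolds without focal points, and so all those of non-positive curvature.

\begin{thm}\label{thm:main}
Let $X$ have no focal points. Then $h$ is invariant under the geodesic flow if and only if $X$ is a Riemannian product
$$X=\R^k\times X_0\times X_1\times\dots\times X_m,$$
where $X_0$ is a symmetric space of non-compact type and $X_1,\dots,X_m$ are asymptotically harmonic manifolds of rank one. Any of the factors may be absent.
\end{thm}

\begin{corollary}[Higher rank rigidity]\label{cor:rank}
Let $X$ be irreducible, without focal points and of rank at least two. If $h$ is invariant under the geodesic flow, then $X$ is a symmetric space of non-compact type.
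\end{corollary}

The splitting comes from a more general statement about volume growth. Let $\det A_v(t)$ be the volume density in polar coordinates about $\pi(v)$, in direction $v$ and at distance $t$.

\begin{thm}\label{thm:growth}
Let $X$ have no focal points. Assume that $\frac1t\log\det A_v(t)$ converges as $t\to\infty$, locally uniformly on $SX$, to a reversible function $\chi$. Then $\chi$ is invariant under parallel transport. In particular, if $X$ is irreducible, then $\chi$ is constant or $X$ is a symmetric space of rank at least two.
\end{thm}

Recall that $X$ is a \emph{D'Atri space} if $\det A_v(t)=\det A_{-v}(t)$ for all $v$ and $t$, and \emph{harmonic} if $\det A_v(t)$ does not depend on $v$.

\begin{thm}\label{thm:datri}
Let $X$ have no focal points. Then $X$ is a D'Atri space if and only if it is a Riemannian product of a Euclidean space, a symmetric space of non-compact type and harmonic manifolds of rank one.
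\end{thm}

Our last result allows focal points. It settles \cite[Conjecture 39]{KPP}.

\begin{thm}\label{thm:three}
Let $X$ be $3$-dimensional, with invariant horospherical mean curvature function. Then, after scaling, $X$ is isometric to $\R^3$, $\Hh^2\times\R$ or $\Hh^3$.
\end{thm}

For $n\ge4$ we do not know whether Theorem \ref{thm:main} survives in the presence of focal points; see Conjecture \ref{conj}.

\subsection{History and context}\label{sub:history}

{\bf Higher rank rigidity} was proved by Ballmann \cite{Ba} and Burns and Spatzier \cite{BS} for manifolds of finite volume and bounded non-positive curvature. It was extended by Eberlein and Heber \cite{EH} to isometry groups satisfying the duality condition, by Heber \cite{He1} to homogeneous Hadamard manifolds, and by Watkins \cite{Wat} to manifolds without focal points. All these theorems need many isometries of the universal cover. The criteria of Eberlein \cite{Eb} and of Eschenburg and Olmos \cite{EO} assume instead a suitable invariant set at infinity, or a condition on the intersections of flats. Like Ballmann, we reach symmetry through the holonomy theorem of Berger and Simons. The place of recurrence is taken by a comparison of the volume of one distant set, computed from two nearby centers.

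For {\bf manifolds with invariant horospherical mean curvature functions}, rank one and uniform bounds on $R$ and $\nabla R$ imply asymptotic harmonicity \cite[Theorem 4]{KPP}. In the other direction, Knieper \cite{Kn} showed that non-flat harmonic manifolds without focal points have rank one. Proposition \ref{prop:rankone} below is an asymptotically harmonic version of his theorem.

For {\bf D'Atri spaces}, Heber \cite[Theorem 4.7]{He2} obtained the conclusion of Theorem \ref{thm:datri} in the homogeneous case of non-positive curvature. Druetta \cite{Du} treated spaces of Iwasawa type and algebraic rank one. Without homogeneity, rank one D'Atri spaces with continuous $h$ and bounded $R$ and $\nabla R$ are harmonic \cite[Theorem 7]{KPP}. Wan \cite{Wan} recently proved that closed harmonic manifolds are locally symmetric. This fails without compactness, because of the Damek--Ricci spaces, so the harmonic factors in Theorem \ref{thm:datri} need not be symmetric.

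In {\bf dimension three}, Theorem \ref{thm:three} is proved in \cite{KPP} for D'Atri spaces, and in rank one under curvature bounds. The case of constant $h$ is also known, and we use it: a $3$-dimensional asymptotically harmonic manifold has constant curvature $-h^2/4$. For $h>0$ this is due to Schroeder and Shah \cite{SS}, after work of Heber, Knieper and Shah \cite{HKS}. For $h=0$ it is due to Kim, Nagy and Park \cite{KNP}. Their idea of turning the Riccati equation into polynomial identities on one tangent space also underlies our treatment of non-constant $h$.

\section{Background and notation}\label{sec:background}

The facts in this section are standard; see \cite{Es} and \cite[Section 2]{KPP}.

\subsection{Jacobi tensors and rank}

Tensors along $c_v$ are regarded, by parallel transport, as curves of tensors at $\pi(v)$. Put $R_v(t)=R(\cdot,\dot c_v(t))\dot c_v(t)$. Let $A_v$ and $S_{v,r}$ be the solutions of $Y''+R_vY=0$ on $v^\perp$ with
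$$A_v(0)=0,\quad A_v'(0)=\Id,\qquad S_{v,r}(0)=\Id,\quad S_{v,r}(r)=0.$$
As $r\to\infty$, the symmetric endomorphisms $S_{v,r}'(0)$ increase to a limit $S(v)$. We set
$$U(v)=-S(-v),\qquad D(v)=U(v)-S(v)\ge0,\qquad \rank(v)=1+\dim\ker D(v).$$
The rank of $X$ is the minimum of $\rank(v)$. The stable and unstable Jacobi tensors $S_v$ and $U_v$ have initial value $\Id$ and initial derivatives $S(v)$ and $U(v)$. They satisfy $S_v'(t)=S(\phi^tv)S_v(t)$ and $U_v'(t)=U(\phi^tv)U_v(t)$, and $t\mapsto U(\phi^tv)$ solves the Riccati equation $U'+U^2+R_v=0$.

For $Y=S_v$ or $Y=U_v$, and $t>0$, we have
\begin{equation}\label{eq:A}
A_v(t)=Y(t)\int_0^t(Y^*Y)^{-1}(s)\,ds=Y(t)\bigl(Y'(0)-S_{v,t}'(0)\bigr)^{-1}.
\end{equation}
The first equality is reduction of order. The second follows by evaluating $Y-S_{v,t}=A_v\,(Y'(0)-S_{v,t}'(0))$ at $t$. Constancy of the Wronskian gives
\begin{equation}\label{eq:W}
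U_v(t)^*D(\phi^tv)S_v(t)=D(v).
\end{equation}
If $h$ is invariant under the geodesic flow, then Liouville's formula and the trace of the Riccati equation give
\begin{equation}\label{eq:inv}
\det U_v(t)=e^{h(v)t},\qquad \det S_v(t)=e^{-h(-v)t},\qquad \Ric(v,v)=-\tr U(v)^2\le0.
\end{equation}

One says that $X$ has \emph{continuous asymptote} if $v\mapsto S(v)$ is continuous. This holds if $h$ is continuous \cite[Lemma 9]{KPP}, and also if $X$ has no focal points \cite{Es}. In this case $S_{v,r}'(0)\to S(v)$ locally uniformly, by Dini's theorem. Moreover, the Busemann function $b_v=\lim_{t\to\infty}(d(\cdot,c_v(t))-t)$ is $C^2$, with Hessian $-S(v)$ at $\pi(v)$ \cite[Theorem 1]{Es}. Here and below, endomorphisms of $v^\perp$ are extended by zero on $\R v$ when needed.

The tangent vector of a curve $v(s)$ in $SX$ is written as the pair $((\pi\circ v)',\frac{D}{ds}v)\in T_{\pi(v)}X\oplus v^\perp$.

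\subsection{Manifolds without focal points}\label{sub:nofocal}

Let $X$ have no focal points. Then $|J(t)|$ is non-decreasing for $t\ge0$ whenever $J$ is a Jacobi field with $J(0)=0$. Consequently $S(v)\le0\le U(v)$, and Busemann functions are convex. A Jacobi field on $[a,b]$ is the sum of one vanishing at $a$ and one vanishing at $b$, so
\begin{equation}\label{eq:convex}
|J(t)|\le|J(a)|+|J(b)|\qquad(a\le t\le b).
\end{equation}

Let $K(v)=\ker D(v)\subset v^\perp$, and let $N(v)$ be its orthogonal complement in $v^\perp$. By the signs of $S$ and $U$, both vanish on $K(v)$. For $e\in K(v)$, the Jacobi field $J=S_ve=U_ve$ satisfies $D(\phi^tv)J(t)=0$, and hence $J'=0$. Conversely, an orthogonal parallel Jacobi field is both stable and unstable. Thus
$$E(v):=\R v\oplus K(v)=\bigcap_{t\in\R}\ker R_v(t)$$
is the space of initial values of parallel Jacobi fields. The splitting $K\oplus N$ is parallel along $c_v$ and is preserved by all the Jacobi tensors above.

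\section{Volume growth and parallel transport}

This section contains the proof of Theorem \ref{thm:growth}. The growth rate $\chi$ is only continuous. We therefore differentiate functions touching it from above, as in the theory of viscosity solutions \cite{CL}. The key proposition allows focal points and will be used again in Section \ref{sec:three}.

\begin{proposition}\label{prop:growth}
Let $X$ have continuous asymptote, and let $\Omega=-\Omega$ be open in $SX$. Assume that $\frac1t\log\det A_v(t)$ converges locally uniformly on $\Omega$ to a reversible function $\chi$. If $\psi$ is smooth and $\chi-\psi$ has a local maximum at $v_0\in\Omega$, then
$$d\psi_{v_0}(e,S(v_0)e)=d\psi_{v_0}(e,U(v_0)e)=0\qquad\text{for all }e\in T_{\pi(v_0)}X.$$
\end{proposition}

\begin{proof}
The claim for $U$ follows from the claim for $S$, applied to $v\mapsto\psi(-v)$ at $-v_0$. Suppose the claim for $S$ fails. Then $d\psi_{v_0}(e,S(v_0)e)<0$ for some unit vector $e$. We may assume $\psi(v_0)=\chi(v_0)$.

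Put $x=\pi(v_0)$ and $y(s)=\exp_x(se)$. For a distant point $z$, let $w_z(s)$ be the unit vector at $y(s)$ pointing to $z$. Then
$$w_z'(s)=\bigl(y'(s),\,S_{w_z(s),r}'(0)\,y'(s)\bigr),\qquad r=d(y(s),z).$$
Since $S_{w,r}'(0)\to S(w)$ locally uniformly, there are a compact neighbourhood $B\subset\Omega$ of $v_0$ and constants $c,r_0>0$ with two properties. First, $\chi\le\psi$ on $B$. Second, for small $s$, whenever $w_z(s)\in B$ and $d(x,z)\ge r_0$, we have
$$(\psi\circ w_z)'(s)\le-4c,\qquad |w_z'(s)|\le1/c.$$

The bound on the speed gives $\epsilon>0$ and a neighbourhood $O$ of $v_0$ in $S_xX$ such that $w_z([0,\epsilon])\subset B$ for all $z=c_v(t)$ with $v\in O$ and $t\ge r_0$. Shrink $O$ so that $\chi$ and $\psi$ differ from $\chi(v_0)$ by at most $c\epsilon$ on $O$. For all such $z$ we obtain
\begin{equation}\label{eq:drop}
\chi(w_z(\epsilon))\le\psi(w_z(\epsilon))\le\psi(v)-4c\epsilon\le\chi(v_0)-3c\epsilon.
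\end{equation}

Consider $Z_T=\{c_v(t):v\in O,\ T\le t\le T+1\}$. Polar coordinates about $x$ give
$$\operatorname{vol}Z_T\ge\exp\bigl((\chi(v_0)-c\epsilon-o(1))T\bigr)\qquad(T\to\infty).$$
Seen from $y(\epsilon)$, the points of $Z_T$ have distances in $[T-\epsilon,T+1+\epsilon]$, and their directions lie in $B$ and satisfy \eqref{eq:drop}. Polar coordinates about $y(\epsilon)$ therefore give
$$\operatorname{vol}Z_T\le\exp\bigl((\chi(v_0)-3c\epsilon+o(1))T\bigr).$$
For large $T$ this is a contradiction.
\end{proof}

\begin{lemma}\label{lem:visc}
Let $f$ be a continuous function and $Z$ a smooth vector field on a manifold. Assume that, for all smooth locally defined $\psi$, we have $d\psi(Z)=0$ at every local maximum of $f-\psi$. Then $f$ is constant along the flow lines of $Z$.
\end{lemma}

\begin{proof}
Otherwise, after replacing $Z$ by $-Z$ if necessary, there are a flow box $[t_0,t_2]\times\{|y|\le1\}$ with $Z=\partial_t$ and a time $t_1\in(t_0,t_2)$ with $f(t_1,0)>f(t_0,0)$. Choose a smooth $\mu$ with $\mu'>0$ such that $f(t,0)-\mu(t)$ is larger at $t_1$ than at $t_0$ and $t_2$. For $\psi=\mu(t)+L|y|^2$ and large $L$, the function $f-\psi$ has an interior maximum. There $d\psi(Z)=\mu'>0$, a contradiction.
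\end{proof}

We use the holonomy theorem of Berger and Simons \cite{Be,Si} in the following form: if the holonomy group of a complete, simply connected, irreducible manifold is not transitive on the unit sphere, then the manifold is a symmetric space of rank at least two.

\begin{proof}[Proof of Theorem \ref{thm:growth}]
Let $\chi-\psi$ have a local maximum at $v$. Subtracting the two equations of Proposition \ref{prop:growth} gives $d\psi_v(0,D(v)e)=0$ for all $e$. Since $0\le-S(v)\le D(v)$, the image of $S(v)$ lies in that of $D(v)$. Hence
$$d\psi_v(e,0)=d\psi_v(e,S(v)e)-d\psi_v(0,S(v)e)=0.$$
Lemma \ref{lem:visc}, applied to the horizontal lifts of vector fields on $X$, shows that $\chi$ is invariant under parallel transport. The last assertion follows from the holonomy theorem.
\end{proof}

\section{Manifolds without focal points and invariant horospherical mean curvature functions}\label{sec:main}

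In this section $X$ has no focal points and $h$ is invariant under the geodesic flow. We prove Theorem \ref{thm:main} in four steps.
\begin{description}
\item[Step 1] $h$ is reversible and equals the volume growth rate.
\item[Step 2] Every irreducible factor is symmetric or asymptotically harmonic.
\item[Step 3] Vectors of minimal rank lie in flat sectors.
\item[Step 4] The asymptotically harmonic factors have rank one.
\end{description}

\subsection{Step 1: $h$ is reversible and equals the volume growth rate}

If $N(v)\ne0$, put
$$\lambda(v)=\frac{\det(D(v)|_{N(v)})}{(\tr D(v))^{\dim N(v)-1}}>0,$$
so that $D(v)\ge\lambda(v)\Id$ on $N(v)$. Part (c) below is a variant of an estimate of Bolton \cite{Bo}.

\begin{lemma}\label{lem:step1}
Let $v\in SX$.
\begin{itemize}
\item[(a)] We have $h(v)=h(-v)$, and $\lambda$ is invariant under the geodesic flow.
\item[(b)] For $t\ge1$ we have $e^{-2(n-1)h(v)}\le e^{-h(v)t}\det A_v(t)\le t^{n-1}$.
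\item[(c)] For $0\ne y\in N(v)$ and $t\ge0$ we have
$$|S_v(t)y|\le|y|,\qquad 2^{\lambda(v)t/4-1}|y|\le|U_v(t)y|\le e^{h(v)t}|y|.$$
\item[(d)] Every Jacobi field along $c_v$ which is bounded on $\R$ is parallel.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $N(v)=0$, then $h(v)=h(-v)=0$. Otherwise take determinants in \eqref{eq:W} on $N(v)$. As $S_v$ and $U_v$ are the identity on $K(v)$, we get from \eqref{eq:inv} that
$$\det(D(\phi^tv)|_N)=e^{(h(-v)-h(v))t}\det(D(v)|_N).$$
The left side is bounded on $\R$, since $D\ge0$ has constant trace along $c_v$. Both claims follow.

(b) From $0\le U(\phi^sv)\le h(v)\Id$ we see that $U_v^*U_v$ is non-decreasing and that
\begin{equation}\label{eq:UU}
\Id\le(U_v^*U_v)(s)\le e^{2h(v)s}\Id\qquad(s\ge0).
\end{equation}
Insert this into \eqref{eq:A}, integrating only over $[0,1]$ for the lower bound.

(c) The upper bounds follow from $S\le0$ and \eqref{eq:UU}. On $N(v)$, monotonicity and \eqref{eq:A} give
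$$t\,(U_v^*U_v)^{-1}(t)\le\int_0^t(U_v^*U_v)^{-1}=\bigl(U(v)-S_{v,t}'(0)\bigr)^{-1}\le D(v)^{-1}\le\lambda(v)^{-1}\Id.$$
So $|U_v(t)y|\ge2|y|$ for $t=4/\lambda(v)$. Now iterate, using (a) and $U_v(t+s)=U_{\phi^sv}(t)U_v(s)$.

(d) The component in $E(v)$ is affine in $t$, hence constant. The component in $N(v)$ has the form $S_vy_1+U_vy_2$, since $D(v)$ is invertible on $N(v)$. Part (c), applied to $v$ and $-v$, gives $y_1=y_2=0$.
\end{proof}

\subsection{Step 2: Every irreducible factor is symmetric or asymptotically harmonic}

The function $h$ is continuous, since $X$ has continuous asymptote. By Lemma \ref{lem:step1}(a) and (b), Theorem \ref{thm:growth} applies with $\chi=h$. So $h$ is invariant under parallel transport.

Consider the de Rham decomposition of $X$ into a Euclidean factor and irreducible non-flat factors. Each factor has no focal points, and its horospherical mean curvature function is the restriction of $h$. Let $X_0$ be the product of those irreducible factors whose holonomy is not transitive on the unit sphere. It is symmetric by the holonomy theorem, and of non-compact type because it has no conjugate points.

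On each remaining factor $X_1,\dots,X_m$ the holonomy is transitive, so $h$ is constant. The constant is positive. Indeed, $h=0$ and $U\ge0$ would give $U=0$, and the factor would be flat by the Riccati equation.

\subsection{Step 3: Vectors of minimal rank lie in flat sectors}

We adapt the local construction of flats of Ballmann, Brin and Eberlein \cite{BBE}; see also \cite{Kn,Wat}. Complete flats will not be needed. Let $r$ be the rank of $X$, and let $\cR\subset TX$ be the open set of positive multiples of unit vectors of rank $r$. Extend $E$ to $\cR$ by $E(tv)=E(v)$.

\begin{lemma}\label{lem:flats}
The space $E(v)$ depends smoothly on $v\in\cR$. Let $v\in\cR$, $x=\pi(v)$, and let $C(v)$ be the component of $E(v)\cap\cR$ containing $v$. Then $E(w)=E(v)$ for all $w\in C(v)$, and $\exp_x:C(v)\to X$ is a totally geodesic isometric immersion.
\end{lemma}

\begin{proof}
Assume $|v|=1$. Put $L(w)=\int_{-T}^TR_w(t)^2\,dt$ on $T_{\pi(w)}X$, with $T$ so large that $\ker L(v)=E(v)$. For $w$ near $v$, the kernel of $L(w)$ contains $E(w)$ and has dimension at most $r$. So it equals $E(w)$, which proves smoothness.

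The function $f=b_v+b_{-v}$ is $C^2$, convex and non-negative. Its zero set $P_v$ is convex and contains $c_v$. The Hessian of $f$ at $x$ is $D(v)$, of rank $n-r$. By the implicit function theorem, applied to $n-r$ components of $df$, the set $P_v$ lies near $x$ in a $C^1$-submanifold of dimension $r$.

Conversely, let $v(s)$ be a piecewise smooth curve in $SX$ with $v(0)=v$ and $v'(s)=(e(s),0)$, where $e(s)\in K(v(s))$ is a unit vector. The variation fields of $c_{v(s)}$ are parallel, so $(s,t)\mapsto c_{v(s)}(t)$ has orthonormal partial derivatives. Therefore
$$d\bigl(c_{v(s)}(t_0),c_v(\pm t)\bigr)\le\sqrt{s^2+(t\mp t_0)^2},$$
and letting $t\to\infty$ gives $c_{v(s)}(t_0)\in P_v$. Now compose the flows of the horizontal lifts of a local orthonormal frame of $K$, followed by the geodesic flow. This produces an $r$-dimensional disc in $P_v$ tangent to $E(v)$. Hence, near $x$, the set $P_v$ is a submanifold with tangent space $E(v)$. Being convex, it is totally geodesic. Since $P_{\phi^tv}=P_v$, the same holds near every point of $c_v$.

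If $w\in E(v)$ is close to $v$, then $c_w([-T,T])$ lies in this submanifold. So $L(w)$ preserves $E(v)$ and $E(v)^\perp$, and it is invertible on the latter by continuity. Thus $E(w)=E(v)$. The same argument applies at every vector of $\cR$, so $\{w\in C(v):E(w)=E(v)\}$ is open. It is also closed in $C(v)$, and therefore equals $C(v)$.

For $w\in C(v)$, the differential of $\exp_x$ at $w$ acts on $E(w)=E(v)$ by parallel transport, so it is isometric. Finally, $\exp_x$ maps a neighbourhood of $w$ in $E(w)$ onto an open piece of the totally geodesic submanifold just constructed along $c_w$.
\end{proof}

\subsection{Step 4: The asymptotically harmonic factors have rank one}

\begin{proposition}\label{prop:rankone}
If $X$ has no focal points and $h$ is a positive constant, then $X$ has rank one.
\end{proposition}

\begin{proof}
Suppose $r\ge2$. We show that $|w|\,S(w/|w|)$ is linear in $w$ on a small flat sector, which is impossible for constant $h$.

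Fix a unit vector $v\in\cR$ and a smooth unit section $e$ of $K$ near $v$. Put $N=N(v)$ and $w_\delta=v+\delta e(v)$. Choose $0<\epsilon<1$ with $w_\delta\in\cR$ for $0\le\delta\le\epsilon$. By Lemma \ref{lem:flats}, $N(w_\delta/|w_\delta|)=N$ for these $\delta$. By continuity, $\lambda(w_\delta/|w_\delta|)\ge\lambda_0>0$.

Given $y\in N$, take a curve $v(s)$ in $SX$ with $v(0)=v$ and $v'(0)=(y,S(v)y)$. On the sector $\Sigma=\{(a,b):a>0,\ 0\le b\le\epsilon a\}$ define
$$F_s(a,b)=\exp\bigl(a\,v(s)+b\,e(v(s))\bigr).$$
For small $s$, Lemma \ref{lem:flats} shows that $F_s$ maps segments in $\Sigma$ to geodesics. So $\partial_sF_s|_{s=0}$ is a Jacobi field along every such segment. The same is true of its component $Y$ normal to the totally geodesic immersion $\exp|_{C(v)}$.

Along the ray $t\mapsto(t,\delta t)$, the field $Y$ takes values in $N$. It has initial value $y$ and initial derivative $S(v)y+\delta By$, where $By$ is the $N$-component of $\frac{D}{ds}e(v(s))|_{s=0}$. Note that $B:N\to N$ is linear and independent of $\delta$.

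For $0<\delta<\epsilon$, the point $(t,\delta t)$ is the midpoint of
$$p=\frac{2\delta t}{\epsilon}\,(1,\epsilon)\qquad\text{and}\qquad q=\Bigl(2t-\frac{2\delta t}{\epsilon},\,0\Bigr).$$
The field $Y$ is stable along the ray $b=0$, so $|Y(q)|\le|y|$. Lemma \ref{lem:step1}(c), applied along the fixed ray $b=\epsilon a$, gives $|Y(p)|\le Ce^{h|p|}$. By \eqref{eq:convex},
$$|Y(t,\delta t)|\le|y|+Ce^{4h\delta t/\epsilon}.$$
On the other hand, by Lemma \ref{lem:step1}(c), a Jacobi field along $c_{w_\delta}$ with values in $N$ is either stable or grows at least like $2^{\lambda_0t/4}$. So $Y$ is stable along $c_{w_\delta}$ for all $\delta$ below a positive bound independent of $y$. For these $\delta$,
$$S(v)+\delta B=|w_\delta|\,S(w_\delta/|w_\delta|)\qquad\text{on }N.$$
Taking traces gives $-h+\delta\tr B=-h\sqrt{1+\delta^2}$ on an interval, which contradicts $h>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
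Step 2, and Proposition \ref{prop:rankone} applied to $X_1,\dots,X_m$, give the decomposition. Conversely, in a symmetric space of non-positive curvature we have $U(v)=\sqrt{-R_v(0)}$. So all the listed factors have invariant horospherical mean curvature functions, and so does their product by \cite[Theorem 3]{KPP}.
\end{proof}

Corollary \ref{cor:rank} is an immediate consequence.

\section{D'Atri spaces without focal points}

We begin with a lemma on smooth first integrals.

\begin{lemma}\label{lem:integral}
Let $X$ be as in Section \ref{sec:main}. A smooth function $f:SX\to\R$ which is invariant under the geodesic flow and has bounded gradient along the fibres is invariant under parallel transport.
\end{lemma}

\begin{proof}
Write $df_v(e,e')=\langle f_1(v),e\rangle+\langle f_2(v),e'\rangle$ with $f_1(v),f_2(v)\in v^\perp$. For every orthogonal Jacobi field $J$ along $c_v$, the function $\langle f_1,J\rangle+\langle f_2,J'\rangle$ is constant. Hence $f_2'=-f_1$ and $f_1'=R_vf_2$. So $f_2$ is a bounded Jacobi field, and Lemma \ref{lem:step1}(d) gives $f_1=0$.
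\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:datri}]
Symmetric spaces and harmonic manifolds are D'Atri spaces, and a product is a D'Atri space if and only if its factors are. This proves one direction.

In a D'Atri space without conjugate points, the functions $v\mapsto\det A_v(t)$ and $h$ are invariant under the geodesic flow (\cite[Lemma 4.6]{He2} and \cite[Proposition 31]{KPP}). So Theorem \ref{thm:main} applies. We may assume that $X$ is one of the factors $X_1,\dots,X_m$ from Step 2, so that its holonomy is transitive on the unit sphere. We must show that $X$ is harmonic.

The expansion $\det A_v(t)=t^{n-1}(1-\frac16\Ric(v,v)t^2+O(t^3))$ shows that $\Ric(v,v)$ is invariant under the geodesic flow. By \eqref{eq:inv} and $U\ge0$, this quadratic form is bounded by $h^2$. Lemma \ref{lem:integral} shows that it is constant on $SX$, so $X$ is Einstein.

In a D'Atri space, the volume of a small ball does not depend on its center \cite{GP}. In Gray's expansion of this volume \cite{Gr}, the coefficient of $t^{n+4}$ is a non-zero multiple of
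$$-3|R|^2+8|\Ric|^2+5\scal^2-18\operatorname{div}\operatorname{grad}\scal.$$
Hence $|R|$ is constant. A complete Einstein metric of bounded curvature has bounded $\nabla R$, by Shi's derivative estimates \cite{Sh} for the Ricci flow through its multiples. Bounds on $R$ and $\nabla R$ bound the differential of $v\mapsto\det A_v(t)$ for each fixed $t$, by Gronwall's inequality. By Lemma \ref{lem:integral} and transitivity of the holonomy, this function is constant.
\end{proof}

\section{$3$-dimensional manifolds with invariant horospherical mean curvature functions}\label{sec:three}

In this section $X$ has invariant horospherical mean curvature function and may have focal points. Note that $2h=\tr D\ge0$. Define
$$\Omega_1=\{\det D>0\},\qquad \Omega_2=\text{interior of }\{h>0,\ \det D=0\}.$$
Both sets are open in $SX$ and, by \eqref{eq:W}, invariant under the geodesic flow. The main difficulty is that Jacobi fields which are both stable and unstable are no longer known to be parallel. The proof of Theorem \ref{thm:three} has three steps.
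\begin{description}
\item[Step 1] Non-constancy of $h$ produces vectors in $\Omega_2$.
\item[Step 2] The curvature tensor is parallel over $\Omega_2$.
\item[Step 3] The local structure extends to all of $X$.
\end{description}

\subsection{Step 1: Non-constancy of $h$ produces vectors in $\Omega_2$}

This step works in every dimension. The next lemma rests on the fact that determinants of Jacobi tensors span a finite-dimensional space. Related arguments for harmonic manifolds appear in \cite{Ni} and \cite[Section 4]{Wan}.

\begin{lemma}\label{lem:alg}
For each $x\in X$ there is a polynomial $P(v,z)$ on $T_xX\times\R$, monic in $z$, with $P(v,h(v))=0$ for all $v\in S_xX$. If $h|_{S_xX}$ is locally constant on a dense open set, then it is constant.
\end{lemma}

\begin{proof}
For $B\in\operatorname{End}(T_xX)$, let $Y$ solve $Y''+R_vY=0$ on $T_xX$ with $Y(0)=\Id$ and $Y'(0)=B$. The Taylor coefficients of $R_v(t)$ at $t=0$ are polynomials in $v$. So the $j$-th derivative $a_j(v,B)$ of $\det Y$ at $t=0$ is a polynomial in $(v,B)$, of degree at most $n$ in $B$. Such polynomials form a finitely generated module over the Noetherian ring $\R[v]$. Hence
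$$a_l(v,B)=\sum_{j<l}q_j(v)\,a_j(v,B)$$
for some $l$ and some polynomials $q_j$. For $B=U(v)$ we have $a_j=h(v)^j$ by \eqref{eq:inv}. This gives $P$.

If $h=c$ on a non-empty open subset of $S_xX$, then $P(\cdot,c)$ vanishes on all of $S_xX$. At most $l$ numbers $c$ have this property. So, under the stated assumption, $h$ takes finitely many values on a dense subset of $S_xX$, and it is constant by continuity.
\end{proof}

Let $X_+$ be the open set of points $x$ for which $h|_{S_xX}$ is not constant.

\begin{lemma}\label{lem:dense}
The set $X_+$ lies in the closure of $\pi(\Omega_2)$.
\end{lemma}

\begin{proof}
By \eqref{eq:A} and \eqref{eq:inv}, $e^{-h(v)t}\det A_v(t)\to1/\det D(v)$ locally uniformly on $\Omega_1$. So Proposition \ref{prop:growth} applies to $\Omega_1$ with $\chi=h$. For $v\in\Omega_1$, the vectors $(e,S(v)e)$ and $(e,U(v)e)$ span $T_vSX$. By Lemma \ref{lem:visc}, $h$ is locally constant on $\Omega_1$.

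Suppose a non-empty open set $V\subset X_+$ misses $\pi(\Omega_2)$. Then $\Omega_1\cup\operatorname{int}\{h=0\}$ is open and dense over $V$, and $h$ is locally constant on it. By the Kuratowski--Ulam theorem, this set is dense in $S_xX$ for some $x\in V$. This contradicts Lemma \ref{lem:alg}.
\end{proof}

\subsection{Step 2: The curvature tensor is parallel over $\Omega_2$}

From now on $n=3$. Let $G=\frac12\scal\cdot\Id-\Ric$, so that a plane with unit normal $e$ has sectional curvature $\langle Ge,e\rangle$.

\begin{proposition}\label{prop:two}
At every point of $\pi(\Omega_2)$ we have $\nabla R=0$, and $G$ has eigenvalues $0,0,-\kappa$ with $\kappa>0$.
\end{proposition}

Let $v\in\Omega_2$. Then $D$ has rank one along $c_v$. Let $e$ be a unit vector in $\ker D(v)$ and put $J=S_ve=U_ve$. Let $\nu$ be a unit field along $c_v$ orthogonal to $\dot c_v$ and $J$, so that $D=2h\,\nu\otimes\nu$. By \eqref{eq:W},
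$$\langle U_v(t)\nu(0),\nu(t)\rangle\,\langle S_v(t)\nu(0),\nu(t)\rangle=1.$$
Multiplying by $|J(t)|^2$ and using \eqref{eq:inv}, we find $|J(t)|^2=\det U_v(t)\det S_v(t)=1$. So there is a function $k(t)$ with
\begin{equation}\label{eq:frame}
J'=k\nu,\qquad\nu'=-kJ.
\end{equation}
Put $H=h(v)^2$, $\sigma=k^2$ and $\rho=-\tr R_v$. From $J'=UJ$, \eqref{eq:inv} and $J''=-R_vJ$ we obtain, in the frame $(J,\nu)$,
\begin{equation}\label{eq:matrix}
U=\begin{pmatrix}0&k\\k&h\end{pmatrix},\qquad \rho=H+2\sigma,\qquad R_v=\begin{pmatrix}\sigma&-k'\\-k'&-H-3\sigma\end{pmatrix}.
\end{equation}
Let $\Delta=\det(R_v|_{v^\perp})$ and $Q=\sigma^2+\rho\sigma+\Delta$. Then $Q=\det(\sigma\Id-R_v|_{v^\perp})=-k'^2$, and so
\begin{equation}\label{eq:cubic}
\sigma(\sigma^2+\rho\sigma+\Delta)=\sigma Q=-\tfrac14\sigma'^2=-\tfrac1{16}\rho'^2.
\end{equation}
Our aim is to show that $k=0$.

These formulas remain valid for positive multiples $v$ of vectors in $\Omega_2$, if we use the geodesic $t\mapsto\exp(tv)$ and extend $h$ homogeneously of degree one. We then have
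\begin{equation}\label{eq:Delta}
\Delta(t)=|v|^2\,\langle(\operatorname{adj}G(t))v,v\rangle,
\end{equation}
where $G(t)$ is $G$ along the geodesic and $\operatorname{adj}$ is the adjugate.

Fix $x\in\pi(\Omega_2)$ and an orthonormal basis $e_1,e_2,e_3$ of eigenvectors of $G$ at $x$, with eigenvalues $g_1\ge g_2\ge g_3$. Let $\F\subset\R$ be the countable field generated by the components of all $\nabla^jR(x)$, $j\ge0$. Choose $v$ in the cone over $\Omega_2\cap S_xX$ with coordinates algebraically independent over $\F$. Such vectors are dense in that cone. The subring $\F[v]\subset\R$ generated by the coordinates is a polynomial ring. Thus every identity between its elements is an identity of polynomials on $T_xX$.

We replace all functions of $t$ by their formal Taylor series at $0$. The series $R_v$, $G$, $\rho$ and $\Delta$ have coefficients in $\F[v]$.

Let $\tau$ be a field automorphism of $\C$ fixing $\F(v)$. Applying $\tau$ to the coefficients of $J,\nu,k$ and to $H$ gives $\tilde J,\tilde\nu,\tilde k,\tilde H$. With the scalar product extended complex bilinearly, $(\tilde J,\tilde\nu)$ is an orthonormal frame of $v^\perp\otimes\C[[t]]$. It satisfies \eqref{eq:frame} and the last two equations of \eqref{eq:matrix}, with the same $\rho$ and $R_v$. After changing the signs of $\tilde\nu$ and $\tilde k$ if necessary, we have
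$$\tilde J=cJ+s\nu,\qquad\tilde\nu=-sJ+c\nu,\qquad c,s\in\C[[t]],\quad c^2+s^2=1.$$
No change of sign is needed if $\tau$ also fixes $|v|=\pm\det(v,J,\nu)$. From \eqref{eq:frame} we get
\begin{equation}\label{eq:cs}
c'=-(\tilde k-k)s,\qquad s'=(\tilde k-k)c.
\end{equation}
The quantities
$$w=(\tilde k+k)s\qquad\text{and}\qquad\eta=\tilde k^2-k^2$$
are constant. Indeed, the first is the Wronskian of $J$ and $\tilde J$, and the second equals $(H-\tilde H)/2$. Finally, $\langle R_v\tilde J,\tilde J\rangle=\tilde k^2$ reads
\begin{equation}\label{eq:eta}
-2k'sc-(H+4k^2)s^2=\eta.
\end{equation}

\begin{lemma}\label{lem:poly}
The number $\sigma_0=\sigma(0)$ lies in $\F[v]$ and is a quadratic form in $v$.
\end{lemma}

\begin{proof}
Suppose $\eta\ne0$ for some $\tau$. Then $\tilde k\pm k$ are units of $\C[[t]]$, and so is $s$, by \eqref{eq:eta}. Hence $w\ne0$. With $\mu=\eta/w\ne0$ we have
$$\tilde k-k=\mu s,\qquad 2k=w/s-\mu s,\qquad s'=\mu sc.$$
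Substituting into \eqref{eq:eta} gives
$$\mu(w+\mu s^2)(1-s^2)-Hs^2-(w-\mu s^2)^2=\eta.$$
This is a polynomial equation for $s$ with constant coefficients and leading term $-2\mu^2s^4$. So $s$ is constant, and hence so is $c$. This contradicts $c'=-\mu s^2\ne0$.

Thus every $\tau$ fixes $\sigma_0$, which means that $\sigma_0\in\F(v)$. By \eqref{eq:cubic}, $\sigma_0$ is integral over $\F[v]$, so it lies in $\F[v]$. The polynomials $\rho(0)$, $\rho'(0)$ and $\Delta(0)$ are homogeneous of degrees $2$, $3$ and $4$. Hence the polynomials $u^{-2}\sigma_0(uv)$, $u\in\mathbb Q\setminus\{0\}$, all solve the same cubic equation. There are only finitely many solutions, so $\sigma_0$ is homogeneous of degree two.
\end{proof}

It follows that $H=\rho(0)-2\sigma_0$ lies in $\F[v]$, and that $\sigma=(\rho-H)/2$ and $Q$ lie in $\F[v][[t]]$.

\begin{lemma}\label{lem:zero}
We have $\sigma_0=0$.
\end{lemma}

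\begin{proof}
Suppose not. Then the form $\sigma_0$ is positive at our vector $v$. We distinguish two cases.

\emph{Case 1: $\sigma_0$ is positive semi-definite.} By \eqref{eq:cubic} and continuity, the polynomial $Q(0)$ is non-positive on $T_xX$. Since $\langle R_vJ,J\rangle=\sigma_0>0$ at $t=0$, we have $g_1>0$. As $g_1+g_2=\Ric(e_3,e_3)\le0$, it follows that $g_3\le g_2<0$. At the vector $e_1$ we therefore have $\sigma_0\ge0$, $\rho(0)>0$ and $\Delta(0)=g_2g_3>0$. So $Q(0)>0$ there, a contradiction.

\emph{Case 2: $\sigma_0$ changes sign.} Neither $\sigma_0$ nor $|v|^2\sigma_0$ is a square in $\F(v)$. Hence $k(0)\notin\F(v,|v|)$, and there is an automorphism $\tau$ of $\C$ which fixes $\F(v,|v|)$ and sends $k(0)$ to $-k(0)$. Since $\tilde k^2=k^2$, this gives $\tilde k=-k$. By \eqref{eq:cs}, $c'=2ks$ and $s'=-2kc$. In particular $s\ne0$.

Put $a=H/2+2\sigma$. Equation \eqref{eq:eta}, divided by $-2s$, and the derivative of the resulting equation are
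$$k'c+as=0,\qquad(k''-2ak)c+6kk's=0.$$
The determinant of this system vanishes, so $a(k''-2ak)=6kk'^2$. Multiplying by $k$ and using $k'^2=-Q$ and $kk''=\frac12\sigma''+Q$, we obtain
\begin{equation}\label{eq:ode}
a\bigl(\tfrac12\sigma''+Q-2a\sigma\bigr)+6\sigma Q=0\qquad\text{in }\F[v][[t]].
\end{equation}

Now reduce the coefficients modulo the irreducible polynomial $|v|^2$, and compute in the integral domain $(\F[v]/(|v|^2))[[t]]$. Here $\sigma\ne0$, since the indefinite form $\sigma_0$ is not a multiple of $|v|^2$. By \eqref{eq:Delta} we have $\Delta=0$, so \eqref{eq:cubic} gives
$$Q=\sigma(H+3\sigma),\qquad\sigma'^2=-4\sigma^2(H+3\sigma).$$
If $\sigma'\ne0$, differentiation gives $\frac12\sigma''=-2H\sigma-9\sigma^2$. Then \eqref{eq:ode} becomes
$$\sigma(H+\sigma)(H+2\sigma)=0,$$
which forces $\sigma$ to be constant. So $\sigma'=0$ in any case. It follows that $H+3\sigma=0$ and $Q=0$. Now \eqref{eq:ode} gives $a=0$, that is, $H+4\sigma=0$. Hence $\sigma=0$, a contradiction.
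\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:two}]
By Lemma \ref{lem:zero} and \eqref{eq:matrix}, the identity $\Ric(v,v)=-h(v)^2$ holds on a dense subset of $\Omega_2$, and so on all of $\Omega_2$. Since $\Omega_2$ is flow invariant, $k$ vanishes identically along $c_v$ for every $v\in\Omega_2$. Thus the frame $(J,\nu)$ is parallel and $R_v(t)=\operatorname{diag}(0,-h(v)^2)$.

At $x\in\pi(\Omega_2)$, the polynomial $v\mapsto(\nabla_vR)(\cdot,v)v$ therefore vanishes on an open set, and hence identically. It is classical that this implies $\nabla R=0$ at $x$. In the same way, \eqref{eq:Delta} gives $\operatorname{adj}G=0$, so $G$ has rank at most one. As $\Ric\le0$ and $\Ric\ne0$, its eigenvalues are as claimed.
\end{proof}

\subsection{Step 3: The local structure extends to all of $X$}

\begin{proof}[Proof of Theorem \ref{thm:three}]
If $X_+$ is empty, then $h$ is constant on each fibre and along each geodesic. So $X$ is asymptotically harmonic. By the theorems of \cite{SS} and \cite{KNP} quoted in Subsection \ref{sub:history}, it is $\R^3$ or, after scaling, $\Hh^3$.

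Otherwise, let $V$ be a component of $X_+$. By Lemma \ref{lem:dense} and Proposition \ref{prop:two}, we have $\nabla R=0$ on $V$, and $G$ has constant eigenvalues $0,0,-\kappa$ there. Let $x\in\overline V$. By continuity, $G$ has the same eigenvalues at $x$, and $\nabla^jR(x)=0$ for all $j\ge1$. We show that $x\in X_+$.

By \eqref{eq:inv}, $h$ vanishes at a unit vector $u\in S_xX$ spanning the kernel of $\Ric$. Let $v\in S_xX$ be orthogonal to $u$, so that $R_v(0)=\operatorname{diag}(0,-\kappa)$, and suppose $h(v)=0$. Then $U$ is a trace-free $2\times2$ matrix along $c_v$, so $U^2$ is a multiple of the identity. The Riccati equation gives $U'=-R_v^\circ$, where $R_v^\circ$ is the trace-free part of $R_v$. Differentiating $\tr U^2=-\tr R_v$ twice at $t=0$, where all derivatives of $R_v$ vanish, we get $R_v^\circ(0)=0$. This is false, so $h(v)\ne0=h(u)$ and $x\in X_+$.

Thus $V$ is open and closed, and $V=X$. So $X$ is a simply connected symmetric space on which $G$ has eigenvalues $0,0,-\kappa$. After scaling, it is $\Hh^2\times\R$.
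\end{proof}

Theorems \ref{thm:main} and \ref{thm:three} suggest the following statement, which remains open for $n\ge4$.

\begin{conjecture}\label{conj}
Every simply connected manifold with invariant horospherical mean curvature function has a product decomposition as in Theorem \ref{thm:main}.
\end{conjecture}

\end{document}
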